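\documentclass{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aff}{Aff}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb{F}_{q}}
\newcommand{\Fk}{\mathbb{F}_{2^k}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Minimal regular covers of polytopes]{Orthogonal groups in characteristic 2 and minimal regular covers of polytopes}
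\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quadratic form, orthogonal group, string C-group, monodromy group, minimal regular cover}

\begin{abstract}
We show that an abstract polytope has a unique minimal regular cover if, and only if, its monodromy group is a string C-group. This answers a question of Cunningham and Pellicer. In all other cases there are continuum many minimal regular covers and, if the polytope is finite, infinitely many finite ones whose groups have a direct factor $\Omega^+(2m,\Fk)$. This happens already for a convex 4-polytope with eight vertices.
\end{abstract}

\maketitle

%%%%%%%
\section{introduction}
Monson, Pellicer and Williams devoted two papers to the ways in which an abstract polytope can be covered by a regular one~\cite{MPW1,MPW2}. Their main tool is the {\em monodromy group} $\Mon(\cP)$ of a polytope $\cP$ of rank $n$. It is generated by involutions $\rho_0,\ldots,\rho_{n-1}$, where $\rho_i$ exchanges each flag with its $i$-adjacent flag, and these satisfy
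\begin{align}
\label{eq:string}
\forall i,j\in\{0,\ldots,n-1\} & & |i-j|>1~~\Longrightarrow~~\rho_i\rho_j=\rho_j\rho_i.
\end{align}
We call a group with a generating sequence of $n$ involutions satisfying~(\ref{eq:string}) a {\em string group of rank $n$}. It is a {\em string C-group} if it also has the {\em intersection property}
\begin{align}
\label{eq:IP}
\forall I,J\subseteq\{0,\ldots,n-1\} & & \la\rho_i\colon i\in I\ra\cap\la\rho_j\colon j\in J\ra=\la\rho_k\colon k\in I\cap J\ra.
\end{align}
String C-groups are exactly the automorphism groups of abstract regular polytopes~\cite[Section 2E]{ARP}. A regular cover of $\cP$ is {\em minimal} if it covers no other regular cover of $\cP$. The papers just mentioned, together with work of Monson and Schulte~\cite{MS}, give the following picture.

\begin{thm}[\cite{MPW1,MPW2,MS}]
\label{thm:known}
If $\Mon(\cP)$ is a string C-group, as it always is in rank at most $3$, then it is the group of the unique minimal regular cover of $\cP$. Every finite polytope has a finite regular cover. There is a finite $4$-polytope, the Tomotope, with infinitely many minimal regular covers.
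\end{thm}

This leaves open what happens for a general polytope whose monodromy group fails~(\ref{eq:IP}). In their list of open problems, Cunningham and Pellicer ask for such a polytope that still has a unique minimal regular cover, or for a proof that none exists~\cite[Problem 5]{CP}. We know of no solution in the literature. Our purpose is to show that none exists, and that the Tomotope's behaviour is the rule.

One string group {\em covers} another if there is a homomorphism from the first to the second matching their generating sequences. A {\em C-cover} is a cover by a string C-group, and minimality is defined as for polytopes.

\begin{thm}
\label{thm:finite}
Let $\Gamma$ be a finite string group of rank $n\geq 3$. There is a positive integer $\nu$ such that, for every positive multiple $m$ of $\nu$ and every $k\geq 2$, the group $\Gamma\times\Omega^+(2m,\Fk)$ is a C-cover of $\Gamma$ under the first projection. If $\Gamma$ is not a string C-group, then all of these C-covers are minimal.
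\end{thm}

A second argument, by small cancellation, needs no finiteness assumption.

\begin{thm}
\label{thm:infinite}
A string group of rank $n\geq 3$ that is not a string C-group has exactly $2^{\aleph_0}$ minimal C-covers.
\end{thm}

\begin{coro}
\label{coro:main}
An abstract polytope $\cP$ has a unique minimal regular cover if, and only if, $\Mon(\cP)$ is a string C-group. Otherwise it has $2^{\aleph_0}$ pairwise nonisomorphic minimal regular covers, and if $\cP$ is finite then infinitely many of them are finite.
\end{coro}

The construction behind Theorem~\ref{thm:finite} also bears on the study of polytopes with simple groups, surveyed in~\cite{Lee}. Recall that a polytope is {\em flat} if every vertex lies on every facet.

\begin{thm}
\label{thm:faces}
A finite regular polytope of rank $d\geq 2$ is a proper face of a regular polytope with simple automorphism group if, and only if, it is not flat and its group acts faithfully on its facets. In that case, for every $k\geq 2$, it is a face of a regular polytope of rank $d+2$ with group $\Omega^+(2m,\Fk)$ for some $m$.
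\end{thm}

Our method comes from Brooksbank, Ferrara and Leemans~\cite{BFL}. They prescribe a quadratic form in characteristic 2 by a tridiagonal matrix and generate its isometry group by the symmetries of the basis vectors, starting from dihedral groups of order $2(2^k+1)$. They then read off~(\ref{eq:IP}) from the subspaces that support these symmetries. We replace their path of basis vectors by a graph built on the facets of a given polytope, so that the group of that polytope acts by isometries.

Two further ideas are borrowed. Extending a regular polytope by an involution acting on a set indexed by its facets goes back to Schulte~\cite{Sch} and Danzer~\cite{Dan}. Mixing with a suitable group to obtain a direct product is used, for chiral polytopes, by Breda D'Azevedo, Jones and Schulte~\cite{BJS}.

%%%%%
\section{orthogonal spaces and regular covers}
\label{sec:background}
We collect here the facts that we need, referring to~\cite[Chapter 11]{Taylor} for orthogonal groups and to~\cite{ARP,CP} for polytopes. Groups act on the right unless stated otherwise.
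\smallskip

\begin{quotation}
{\em Throughout, $q=2^k\geq 4$, and $V$ is a finite-dimensional $\F$-space with a quadratic form $\phi$ whose bilinear form is $(u,v)=\phi(u+v)+\phi(u)+\phi(v)$.}
\end{quotation}

\subsection{Symmetries}
{\em Points} and {\em lines} are subspaces of dimension 1 and 2. A point $\la u\ra$ is {\em nonsingular} if $\phi(u)\neq 0$, and it then determines the {\em symmetry}
\[
\sigma_u\colon v\mapsto v+\frac{(v,u)}{\phi(u)}\,u .
\]
Symmetries of perpendicular points commute. The {\em support} of an isometry $g$ is $[V,g]=\{v+vg\colon v\in V\}$. If a subspace $U$ contains the supports of the generators of a group, then that group preserves $U$ and induces the identity on $V/U$.

Suppose that $(\,,\,)$ is nondegenerate and $\dim V=2m\geq 6$. Then the isometry group $\Orth(V)$ is generated by symmetries. The products of an even number of symmetries form a simple group $\Omega(V)$, which consists of the isometries with support of even dimension. If $e_1,f_1,\ldots,e_m,f_m$ is a symplectic basis, the {\em Arf invariant} of $V$ is $\sum_i\phi(e_i)\phi(f_i)$ modulo $\{\beta^2+\beta\colon\beta\in\F\}$. It is additive over orthogonal sums, and $\Omega(V)=\Omega^+(2m,\F)$ when it vanishes.

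\subsection{Asingular lines}
A line $L$ is {\em asingular} if all of its points are nonsingular. Such a line is isometric to $\mathbb{F}_{q^2}$ with the form $v\mapsto v^{q+1}$, and its symmetries generate a dihedral group $\Sigma_L$ of order $2(q+1)$.

Fix $\theta\in\mathbb{F}_{q^2}$ of order $q+1$, and put
\[
\alpha:=\theta+\theta^{-1}\in\F^{\times}.
\]
If $\phi(u)=\phi(v)=1$ and $(u,v)=\alpha$, then $\la u,v\ra$ is asingular, since we may identify $u,v$ with $1,\theta$. The product $\sigma_u\sigma_v$ acts on this line as multiplication by $\theta^2$. It therefore has order $q+1$ and is transitive on the points of the line.

\subsection{Covers}
\label{subsec:covers}
Let $W=\la r_0,\ldots,r_{n-1}\ra$ be the right-angled Coxeter group defined by $r_i^2=1$ and~(\ref{eq:string}). It is a string C-group, and every string group of rank $n$ is $W/M$ for a unique normal subgroup $M$. Call a normal subgroup $N$ {\em polytopal} if $W/N$ is a string C-group. The C-covers of $W/M$ correspond to the polytopal subgroups $N\leq M$, and the minimal C-covers to the maximal such subgroups.

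The group $W$ acts on the flags of any $n$-polytope $\cP$, inducing $\Mon(\cP)$. The regular polytope with group $W/N$ covers $\cP$ precisely when $N$ fixes a flag of $\cP$~\cite[Section 3.1]{CP}. As $N$ is normal, it then fixes all flags. Thus the regular covers of $\cP$, up to isomorphism, correspond to the C-covers of $\Mon(\cP)$, and this correspondence respects minimality.

%%%%%
\section{closed sets of symmetries}
\label{sec:symmetries}
Call a set $\cC$ of nonsingular points {\em closed} if it is invariant under $\sigma_u$ for each $\la u\ra\in\cC$. We often write $u\in\cC$ for $\la u\ra\in\cC$.

In this section $\cC$ is a closed set containing all points of an asingular line $L$. We have $V=L\oplus L^{\perp}$. For $w\in L^{\perp}$, let $\cN(w)$ be the set of nonsingular points $\la\ell+cw\ra$ with $0\neq\ell\in L$ and $c\in\F$. The first result recasts the lemma on 3-spaces in~\cite[Section 3]{BFL}.

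\begin{lem}
\label{lem:plane}
If $\ell+w\in\cC$, where $0\neq\ell\in L$ and $w\in L^{\perp}$, then $\cN(w)\subseteq\cC$.
\end{lem}

\begin{proof}
We may assume that $w\neq 0$. Put $T=L\oplus\la w\ra$, and let $G$ be the group induced on $T$ by $\la\Sigma_L,\sigma_{\ell+w}\ra$. It suffices to show that $G$ is transitive on $\cN(w)$.

First, suppose that $\phi(w)\neq 0$. The action on $T/\la w\ra$ identifies the isometry group of $T$ with $\SL(2,\F)$. Under this identification, $\la u\ra\mapsto\sigma_u$ is an equivariant bijection from $\cN(w)$ to the single class of involutions. Dihedral subgroups of order $2(q+1)$ are maximal in $\SL(2,\F)$, and $\sigma_{\ell+w}$ does not preserve $L$. Hence $G=\SL(2,\F)$, which is transitive.

Next, suppose that $\phi(w)=0$. For $\lambda\in L^*$, let $t_\lambda$ fix $w$ and send $v\in L$ to $v+\lambda(v)w$. Then $\sigma_{\ell+w}\sigma_\ell$ induces $t_\lambda$ with $\lambda=(\,\cdot\,,\ell)/\phi(\ell)\neq 0$. The set $\{\lambda\colon t_\lambda\in G\}$ is an additive subgroup of $L^*$ invariant under $\Sigma_L$. Since 2 has order $2k$ modulo $q+1$, an element of order $q+1$ in $\Sigma_L$ is irreducible on $L^*$ over $\mathbb{F}_2$. So $G$ contains every $t_\lambda$. Each point of $\cN(w)$ is the image of a point of $L$ under some $t_\lambda$, and the result follows.
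\end{proof}

We now pass from the paths treated in~\cite{BFL} to arbitrary connected graphs. The {\em graph} of a set of vectors joins $u$ and $v$ when $(u,v)\neq 0$.

\begin{prop}
\label{prop:closed}
Suppose that $V$ is nondegenerate, and that $\cC$ contains a basis of $V$ that meets $L$ and has connected graph. Then $\cC$ contains every nonsingular point.
\end{prop}

\begin{proof}
Put $Z=\{w\in L^{\perp}\colon\cN(w)\subseteq\cC\}$. This set contains 0 and is closed under scalars. Since $\phi$ takes every nonzero value on $L$, for each $w\in Z$ there is $0\neq\ell\in L$ with $\ell+w$ nonsingular, and hence in $\cC$.

We claim that $Z$ is a subspace. Let $w,w'\in Z$, and take $u=\ell+w\in\cC$ as above. The vectors $\ell'\in L$ with
\[
(\ell,\ell')=\phi(u)+(w,w')
\]
form a coset of $\la\ell\ra$. On this coset $\phi$ takes the value $\phi(w')$ at most twice, and at most once if the coset is $\la\ell\ra$ itself. As $q\geq 4$, the coset contains a vector $\ell'\notin\{0,\ell\}$ with $\phi(\ell')\neq\phi(w')$. Then $u'=\ell'+w'\in\cC$ and $(u',u)=\phi(u)$, so
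\[
u'\sigma_u=(\ell+\ell')+(w+w')\in\cC.
\]
By Lemma~\ref{lem:plane}, $w+w'\in Z$, as claimed.

Put $U=L\oplus Z$, and let $v\in\cC$ be a vector that is not perpendicular to $U$. We show that $v\in U$. If $v\notin L^{\perp}$, this is Lemma~\ref{lem:plane}. Otherwise $(v,w)\neq 0$ for some $w\in Z$. Taking $u=\ell+w\in\cC$, we get $u\sigma_v=\ell+(w+cv)\in\cC$ with $c\neq 0$. Thus $w+cv\in Z$, and so $v\in Z$.

By connectivity the whole basis lies in $U$, so $Z=L^{\perp}$. Hence $\cC$ contains all nonsingular points outside $L^{\perp}$. Finally, let $v\in L^{\perp}$ be nonsingular. Choose $w\in L^{\perp}$ with $(v,w)\neq 0$, and take $u=\ell+w\in\cC$. Then $v\sigma_u\notin L^{\perp}$, so $v\sigma_u\in\cC$, and therefore $v\in\cC$.
\end{proof}

%%%%%
\section{string groups extended by symmetries}
\label{sec:string}
Let $K=\la\rho_0,\ldots,\rho_{d-1}\ra$ be a finite string C-group. Its {\em facet group} is $H=\la\rho_0,\ldots,\rho_{d-2}\ra$. For $1\leq j\leq d$ put $K_j=\la\rho_j,\ldots,\rho_{d-1}\ra$, so that $K_d=1$. Let $X$ be the set of right cosets of $H$, let $x_0=H$, and let $X_1=x_0K_1$. In the associated polytope, $X$ is the set of facets and $X_1$ is the set of facets on the base vertex. Thus the polytope is flat precisely when $X_1=X$.

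We say that $K$ is {\em antipodal} if
\begin{itemize}
\item[(A1)] $K$ acts faithfully on $X$, and
\item[(A2)] $K$ has a central involution $\zeta\notin HK_1$.
\end{itemize}
In that case write $x^*=x\zeta$ for $x\in X$. If $x_0g\zeta=x_0g'$ with $g,g'\in K_1$, then $\zeta\in Hg'g^{-1}$, contrary to (A2). Hence
\begin{equation}
\label{eq:far}
x\in X_1~~\Longrightarrow~~x^*\notin X_1.
\end{equation}
In particular, $|X|$ is even and $X_1\neq X$.

For the rest of this section $K$ is antipodal and $d\geq 2$. Make $X$ into a simple graph whose edges are the images under $K$ of $\{x_0,x_0\rho_{d-1}\}$, and write $x\sim y$ for adjacency. This graph is connected, because $K=\la H,\rho_{d-1}\ra$. As $x_0\rho_{d-1}\in X_1$, it follows from~(\ref{eq:far}) that $x^*$ is neither equal nor adjacent to $x$. So $\zeta$ fixes no edge, the number of edges is even, and $|X|\geq 4$.

Fix a positive integer $a$. Let $V$ have basis $\{u_{x,i}\colon x\in X,~1\leq i\leq 2a\}$, and define $\phi$ by
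\begin{equation}
\label{eq:form}
\phi(u_{x,i})=1,\qquad (u_{x,i},u_{x,i+1})=1,\qquad (u_{x,1},u_{y,1})=\alpha~\mbox{ if }x\sim y,
\end{equation}
with all other pairs of basis vectors perpendicular. The graph of this basis is the graph $X$ with a path attached at each vertex. By (A1), the rule $u_{x,i}\,g=u_{xg,i}$ embeds $K$ in $\Orth(V)$.

\begin{lem}
\label{lem:type}
The space $V$ is nondegenerate, and $\Omega(V)=\Omega^+(2a|X|,\F)$.
\end{lem}

\begin{proof}
For $x\in X$, put $D_x=\la u_{x,3},\ldots,u_{x,2a}\ra$ and $f_x=u_{x,2}+u_{x,4}+\ldots+u_{x,2a}$. Then $V$ is the orthogonal sum of the spaces $D_x$ and the space $V'=\la u_{x,1},f_x\colon x\in X\ra$. The $D_x$ are nondegenerate, since a path with an even number of vertices has Gram determinant 1. They are isometric and even in number, so their Arf invariants cancel.

Order $X$ linearly, let $n_x$ be the number of neighbours of $x$ that precede it, and put
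\[
e_x=u_{x,1}+\alpha\sum_{y\sim x,~y<x}f_y.
\]
The pairs $e_x,f_x$ form a symplectic basis of $V'$, with $\phi(f_x)=a$ and $\phi(e_x)=1+\alpha^2an_x$ in $\F$. The Arf invariant of $V'$ is therefore $a|X|+\alpha^2a^2\sum_x n_x$. This vanishes, because the graph $X$ has an even number of vertices and an even number of edges.
\end{proof}

We now define the new generator. For $x\in X$, put
\[
Y_x=\{u_{x,i}\colon i~\mbox{odd}\}\cup\{u_{x^*,i}\colon i~\mbox{even}\},\qquad \tau_x=\prod_{u\in Y_x}\sigma_u.
\]
The $2a$ vectors of $Y_x$ are independent and mutually perpendicular, so $\tau_x$ is an involution. As $\zeta$ is central, $g^{-1}\tau_xg=\tau_{xg}$ for all $g\in K$. In particular, $\tau:=\tau_{x_0}$ commutes with $H$, so that
\[
\Lambda:=\la\rho_0,\ldots,\rho_{d-1},\tau\ra
\]
is a string group of rank $d+1$. The intersections that we need are controlled by supports.

\begin{lem}
\label{lem:support}
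For $1\leq j\leq d$ we have $K\cap\la K_j,\tau\ra=K_j$.
\end{lem}

\begin{proof}
Put $\Delta=\la\tau_x\colon x\in X_1\ra$. Since $K_j\leq K_1$, we have $\la K_j,\tau\ra\subseteq\Delta K_j$, so it is enough to prove that $K\cap\Delta=1$.

Let $U$ be spanned by the sets $Y_x$ with $x\in X_1$. Then $\Delta$ induces the identity on $V/U$. Let $g\in K\cap\Delta$ and $x\notin X_1$. The vector $u_{x,1}+u_{xg,1}$ lies in $U$, and $U$ is spanned by basis vectors other than $u_{x,1}$. Hence $xg=x$. As $g$ commutes with $\zeta$, it also fixes $x^*$. By~(\ref{eq:far}) it fixes all of $X$, and so $g=1$ by (A1).
\end{proof}

%%%%%
\section{proofs of the results on finite polytopes}
\label{sec:proof}
We keep the notation of Section~\ref{sec:string}, and begin by identifying $\Lambda$. The difficulty is that $\Lambda$ contains no symmetries, so we work with products of two.

\begin{lem}
\label{lem:generate}
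We have $\Lambda=\Omega(V)$.
\end{lem}

\begin{proof}
Each $\rho_i$ permutes the $2a$ copies of $X$ in the basis in the same way, so its support has even dimension. Also, $\tau$ is a product of $2a$ symmetries. Thus $\Lambda\leq\Omega(V)$.

Call nonsingular points $\la u\ra$ and $\la v\ra$ equivalent if $\sigma_u\sigma_v\in\Lambda$. This is a $\Lambda$-invariant equivalence relation. Let $\cC$ be the class of $u_{x_0,1}$. It suffices to show that $\cC$ contains every nonsingular point.

Let $x\sim y$. Since $x\neq y^*$, the only two vectors of $Y_x\cup Y_y$ that are not perpendicular are $u=u_{x,1}$ and $v=u_{y,1}$. Hence
\[
(\tau_x\tau_y)^2=(\sigma_u\sigma_v)^2.
\]
As $\sigma_u\sigma_v$ has odd order $q+1$, it lies in $\Lambda$. The graph $X$ is connected, so $\cC$ contains $u_{x,1}$ for every $x\in X$.

It follows that each generator of $\Lambda$ sends $u_{x_0,1}$ into $\cC$, so $\cC$ is $\Lambda$-invariant. It is also closed: for $u,v\in\cC$ we have $v\sigma_u=v\sigma_v\sigma_u\in\cC$. Moreover, if $x\sim y$, then $\cC$ contains all points of the asingular line $\la u_{x,1},u_{y,1}\ra$.

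Next, fix $x\in X$ and write $u_i=u_{x,i}$. Suppose that $u_1,\ldots,u_i\in\cC$, where $i<2a$. Let $y=x$ if $i$ is even, and $y=x^*$ if $i$ is odd. The only vectors of $Y_y$ not perpendicular to $u_i$ are $u_{i+1}$ and, when $i>1$, $u_{i-1}$. Applying $\tau_y$ to $u_i$, followed by $\sigma_{u_{i-1}}$ when $i>1$, gives $u_i+u_{i+1}\in\cC$. Applying $\sigma_{u_i}$ then gives $u_{i+1}\in\cC$. Thus $\cC$ contains the whole basis, and Proposition~\ref{prop:closed} completes the proof.
\end{proof}

To verify~(\ref{eq:IP}) we use the following standard criterion.

\begin{prop}[{\cite[Proposition 2E16]{ARP}}]
\label{prop:IP}
Let $G=\la g_0,\ldots,g_{n-1}\ra$ be a string group whose facet group $F=\la g_0,\ldots,g_{n-2}\ra$ is a string C-group. Then $G$ is a string C-group if either of the following holds.
\begin{itemize}
\item[(a)] $\la g_1,\ldots,g_{n-1}\ra$ is a string C-group that meets $F$ in $\la g_1,\ldots,g_{n-2}\ra$.
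\item[(b)] $F\cap\la g_j,\ldots,g_{n-1}\ra=\la g_j,\ldots,g_{n-2}\ra$ for $1\leq j\leq n-1$.
\end{itemize}
\end{prop}

Part (b), together with Lemmas~\ref{lem:type}, \ref{lem:support} and~\ref{lem:generate}, yields the following.

\begin{prop}
\label{prop:extension}
Let $K$ be an antipodal string C-group of rank $d\geq 2$ with $f$ facets. For all $a\geq 1$ and $k\geq 2$, the simple group $\Omega^+(2af,\Fk)$ is a string C-group of rank $d+1$ with facet group $K$.
\end{prop}

We now need a supply of antipodal groups. The affine extension in the next proof is essentially that of Pellicer~\cite{Pel}, and the induction on facets follows~\cite{MS}.

\begin{lem}
\label{lem:antipodal}
Every finite string group has a finite antipodal C-cover.
\end{lem}

\begin{proof}
Let $\Gamma=\la\gamma_0,\ldots,\gamma_{d-1}\ra$. If $d=1$, then $\Gamma$ is itself antipodal. Let $d\geq 2$, and by induction let $H=\la\eta_0,\ldots,\eta_{d-2}\ra$ be a finite antipodal C-cover of $\la\gamma_0,\ldots,\gamma_{d-2}\ra$. Denote its set of facets by $Z$, its base facet by $z_0$, and put $Z_1=z_0\la\eta_1,\ldots,\eta_{d-2}\ra$. Then $H$ is faithful on $Z$, the number $|Z|$ is even, and $Z_1\neq Z$.

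Put $e=|\Gamma|\geq 2$, and let $E$ be the free $(\mathbb{Z}/2e\mathbb{Z})$-module with basis $\{b_z\colon z\in Z\}$, permuted by $H$. The affine involution $\eta\colon v\mapsto b_{z_0}-v$ commutes with $\eta_0,\ldots,\eta_{d-3}$. Let $K\leq\Gamma\times\Aff(E)$ be the string group generated by
\[
\rho_i=(\gamma_i,\eta_i)\quad(0\leq i\leq d-2),\qquad \rho_{d-1}=(\gamma_{d-1},\eta).
\]
It covers $\Gamma$, and its facet group may be identified with $H$.

Each element of $K$ acts on $E$ with linear part $\pm h$ for a unique $h\in H$. This defines a retraction $K\to H$ that sends $\rho_{d-1}$ to 1. Applying it to an element of $H\cap K_j$ verifies Proposition~\ref{prop:IP}(b), so $K$ is a string C-group.

A normal subgroup of $K$ contained in $H$ fixes $0\in E$, and hence fixes every point in the $K$-orbit of 0. This orbit contains all the $b_z$, so the subgroup is trivial. This proves (A1).

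For $h\in H$, the $e$-th power of $\rho_{d-1}h^{-1}\rho_{d-1}h$ has trivial first coordinate and translates $E$ by $e(b_{z_0h}+b_{z_0})$. Take one such element for each facet $z_0h\neq z_0$, and let $\zeta$ be their product. As $|Z|-1$ is odd, $\zeta$ translates $E$ by $e\sum_zb_z$, and so it is a central involution of $K$. Now $H$ fixes 0, and $K_1$ preserves the span of $\{b_z\colon z\in Z_1\}$. Since $0\zeta$ lies outside this span, $\zeta\notin HK_1$. This proves (A2).
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:finite}.}~
Write $\Gamma=\la\gamma_0,\ldots,\gamma_{n-1}\ra$. By Lemma~\ref{lem:antipodal}, the group $\la\gamma_0,\ldots,\gamma_{n-2}\ra$ has a finite antipodal C-cover $K$. Let $\nu$ be a multiple of the number of facets of $K$ such that $|\Omega^+(2\nu,\mathbb{F}_4)|>|\Gamma|$. Fix a positive multiple $m$ of $\nu$ and $k\geq 2$. By Proposition~\ref{prop:extension}, $S=\Omega^+(2m,\Fk)$ is a string C-group $\la\lambda_0,\ldots,\lambda_{n-1}\ra$ with facet group $K$. Put
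\[
G=\la(\gamma_0,\lambda_0),\ldots,(\gamma_{n-1},\lambda_{n-1})\ra\leq\Gamma\times S.
\]

Since $K$ covers the facet group of $\Gamma$, the projection $G\to S$ is injective on the facet group of $G$. Condition (b) of Proposition~\ref{prop:IP} holds in $S$, and by this injectivity it holds in $G$. Hence $G$ is a string C-group.

The kernel of $G\to\Gamma$ is a normal subgroup of the simple group $S$, and it is nontrivial because $|G|\geq|S|>|\Gamma|$. Thus $G=\Gamma\times S$. A string group that is covered by $G$ and covers $\Gamma$ is the quotient of $G$ by a normal subgroup of $S$, so it is $G$ or $\Gamma$. If $\Gamma$ is not a string C-group, then $G$ is therefore a minimal C-cover. \hfill $\Box$
\bigskip

\noindent{\bf Proof of Theorem~\ref{thm:faces}.}~
Let $K=\la\rho_0,\ldots,\rho_{d-1}\ra$ be the group of the polytope, with $H$, $K_1$, $X$ and $X_1$ as in Section~\ref{sec:string}.

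First, suppose that $G=\la\rho_0,\ldots,\rho_{n-1}\ra$ is a simple string C-group with $n>d$. The group $D=\la\rho_d,\ldots,\rho_{n-1}\ra$ centralizes $H$. The kernel of $K$ on $X$ lies in $H$, so it is normal in $G=\la K,D\ra$, and is thus trivial. If the polytope were flat, then $K=HK_1$, and each $K$-conjugate of $D$ would be a $K_1$-conjugate. The normal closure of $D$ in $G$ would then lie in the proper subgroup $\la\rho_1,\ldots,\rho_{n-1}\ra$, which is impossible.

Conversely, suppose that $K$ is faithful on $X$ and that $X_1\neq X$. Following Danzer~\cite{Dan}, let $K$ permute the basis $\{b_x\colon x\in X\}$ of $\mathbb{F}_2^X$, and adjoin the translation $\rho_d$ by $b_{x_0}$. The resulting string group $\widetilde K=\mathbb{F}_2^X\rtimes K$ retracts onto $K$, so it is a string C-group by Proposition~\ref{prop:IP}(b). It is antipodal. Indeed, a normal subgroup contained in $K$ centralizes $\mathbb{F}_2^X$ and is therefore trivial. The translation by $\sum_xb_x$ is a central involution, and it is not in $K\la\rho_1,\ldots,\rho_d\ra$, since that set maps 0 into the span of $\{b_x\colon x\in X_1\}$. Now apply Proposition~\ref{prop:extension} to $\widetilde K$. \hfill $\Box$

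%%%%%
\section{proofs of the results on arbitrary polytopes}
\label{sec:infinite}
We return to the Coxeter group $W$ of Section~\ref{subsec:covers}, with $n\geq 3$. In this section put $t=r_{n-1}$ and
\[
K=\la r_0,\ldots,r_{n-2}\ra,\qquad H=\la r_0,\ldots,r_{n-3}\ra,\qquad K_1=\la r_1,\ldots,r_{n-2}\ra.
\]
Let $W_1=\la K_1,t\ra$. We have an amalgamated free product $W=K*_H(H\times\la t\ra)$. Write $|g|$ for the number of syllables in a normal form of $g$. The $(H,H)$-double cosets of these syllables depend only on $g$.

Recall from~\cite[Section V.11]{LS} that a set $R$ of weakly cyclically reduced elements is {\em symmetrized} if it contains all weakly cyclically reduced conjugates of its members and their inverses. A {\em piece} is an element $p$ such that two distinct members of $R$ have semi-reduced forms $pg$ and $pg'$.

\begin{prop}[{\cite[Theorem V.11.2]{LS}}]
\label{prop:greendlinger}
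Let $R$ be symmetrized. Suppose that each $r\in R$ has $|r|>6$, and that each piece $p$ of $r$ has $|p|<|r|/6$. Then every nontrivial element of the normal closure of $R$ has a reduced factorization $upv$, where $p$ is an initial segment of some cyclically reduced $r\in R$ and $|p|>|r|/2$.
\end{prop}

Our relators are built from powers of $z=yr_{n-3}$, where
\[
y=r_{n-2}\cdots r_1r_0r_1\cdots r_{n-2}.
\]
For $e\geq 1$, put $D_e=Hz^eH$.

\begin{lem}
\label{lem:marks}
The double cosets $D_e$ are distinct, closed under inversion, and disjoint from $H K_1H$. If $g\in D_e$, then $H\cap gHg^{-1}=1$.
\end{lem}

\begin{proof}
We use standard facts on double cosets of parabolic subgroups~\cite[Section 2.3]{AB}. The coset $D_e$ contains the involution $g_e=(yr_{n-3})^{e-1}y$. No two consecutive letters of this word commute, so it is the only reduced word for $g_e$. It begins and ends with $r_{n-2}$, so $g_e$ is the unique shortest element of $D_e$. This proves the first two assertions.

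A reduced word for any element of $D_e$ contains that of $g_e$ as a subword, and so involves $r_0$. Hence $D_e$ does not meet $K_1$, which gives the third assertion.

Finally, $H\cap g_eHg_e^{-1}$ is generated by those $r_i$, $i\leq n-3$, that $g_e$ conjugates to a generator of $H$. In a right-angled Coxeter group this forces $r_i$ to commute with every letter of $g_e$. No $r_i$ does so, since $g_e$ involves $r_{i+1}$.
\end{proof}

\begin{lem}
\label{lem:relators}
Let $M$ be normal in $W$, and let $1\neq b\in M$. There are $2^{\aleph_0}$ polytopal subgroups of $M$ such that the product of any two of them contains $b$.
\end{lem}

\begin{proof}
First, $b$ has a conjugate of the form
\[
c=tk_1tk_2\cdots k_{s-1}t,\qquad s\geq 2,\quad k_i\in K\setminus H.
\]
Indeed, we may take $c=tz^ebz^{-e}t$ for a suitable $e$. If $b\in K$, then $e=0$ or $e=1$ works, because $H\cap z^{-1}Hz=1$. If $b\notin K$, then at most two values of $e$ fail, because $\la z\ra$ is infinite and meets $H$ trivially. Choose $e_0$ so that no $k_i$ lies in any $D_e$ with $e>e_0$.

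For each $i\in\mathbb{N}$, choose integers $e_{i,1},\ldots,e_{i,40}$ with sum zero, in such a way that all the numbers $|e_{i,j}|$ and $|e_{i,40}+e_{i,1}|$ are distinct and exceed $e_0$. Put
\[
w_i=cz^{e_{i,1}}cz^{e_{i,2}}\cdots cz^{e_{i,40}},\qquad
w_i'=cz^{e_{i,2}}\cdots cz^{e_{i,39}}cz^{e_{i,40}+e_{i,1}}.
\]
Both elements lie in $M$, and $w_i'$ is conjugate to $c^{-1}w_i$. For $I\subseteq\mathbb{N}$, let $R_I$ be the symmetrized set generated by the {\em relators} $w_i$ $(i\in I)$ and $w_i'$ $(i\notin I)$. Let $N_I\leq M$ be its normal closure. If $I\neq J$, then $N_IN_J$ contains $w_i$ and $w_i'$ for some $i$, so it contains $c$ and $b$. It remains to show that each $N_I$ is polytopal. This also shows that the $N_I$ are distinct, since we shall see that $N_I\cap KW_1=1$ and that no nontrivial element of $N_I$ is as short as $c$.
\smallskip

Let $W$ act on the left on the Bass--Serre tree of the amalgam. A {\em turn} is a pair of distinct edges at a vertex of type $K$. Its $W$-orbit is described by a double coset of $H$ in $K$. Say that the turn has {\em mark} $e$ if this double coset is $D_e$ with $e>e_0$. By Lemma~\ref{lem:marks}, only the identity fixes both edges of a marked turn. Along the axis of a relator, marked turns occur at intervals of $2s$ edges. Each period contains 39 or 40 of them, with distinct marks, and different relators in $R_I$ have no mark in common.

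Suppose that $r,r'\in R_I$ have axes sharing $4s+2$ consecutive edges, which they traverse in the same direction. The shared segment contains two consecutive marked turns. Their marks, and the order in which they occur, show that $r$ and $r'$ are conjugate to the same relator or to the inverse of the same relator. So $r'=grg^{-1}$ for some $g\in W$, and $g$ maps the directed axis of $r$ to that of $r'$. After multiplying $g$ on the right by a power of $r$, we may assume that $g$ fixes both edges of one of these turns. Then $g=1$ and $r=r'$.

If $p$ is a piece common to $r\neq r'$, then their axes share at least $|p|-1$ consecutive edges, traversed in the same direction. Hence $|p|\leq 4s+2$. All members of $R_I$ have length at least $78s$, so Proposition~\ref{prop:greendlinger} applies. Every nontrivial element of $N_I$ therefore has more than $39s$ syllables, and it has a syllable in some $D_e$ that is neither its first nor its last.
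\smallskip

On the other hand, an element of $W_1$ can be written as $h_0th_1\cdots th_l$, with all $h_i\in K_1$ and $h_1,\ldots,h_{l-1}\notin H$. So for an element of $KW_1$, each syllable from $K$ other than the first and last lies in $HK_1H$. By Lemma~\ref{lem:marks}, it follows that $N_I\cap KW_1=1$. Thus the string C-groups $K$ and $W_1$ embed in $W/N_I$, and their images meet in the image of $K\cap W_1=K_1$. By Proposition~\ref{prop:IP}(a), $N_I$ is polytopal.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:infinite}.}~
Write the group as $W/M$, and for $J\subseteq\{0,\ldots,n-1\}$ put $W(J)=\la r_j\colon j\in J\ra$. Since~(\ref{eq:IP}) fails, there are sets $I,J$ and elements $u\in W(I)$, $v\in W(J)$ with
\[
b:=uv^{-1}\in M,\qquad u\notin W(I\cap J)M.
\]
No polytopal subgroup $N\leq M$ contains $b$, for otherwise $u\in W(I\cap J)N$. In particular $b\neq 1$, as the trivial subgroup is polytopal.

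A failure of~(\ref{eq:IP}) modulo the union of a chain of normal subgroups already occurs modulo some member of the chain. So, by Zorn's lemma, each polytopal subgroup of $M$ lies in a maximal one. No two of the subgroups in Lemma~\ref{lem:relators} lie in the same maximal one, since that would then contain $b$. Hence there are at least $2^{\aleph_0}$ minimal C-covers. There are no more, because $W$ is countable. \hfill $\Box$
\bigskip

\noindent{\bf Proof of Corollary~\ref{coro:main}.}~
By Section~\ref{subsec:covers}, we may work with C-covers of $\Mon(\cP)$. If this group is a string C-group, it is its own unique minimal C-cover. Otherwise $\cP$ has rank at least 4, by Theorem~\ref{thm:known}, and Theorem~\ref{thm:infinite} applies. If $\cP$ is finite, then Theorem~\ref{thm:finite} provides finite minimal C-covers of infinitely many different orders. \hfill $\Box$

%%%%%
\section{low-dimensional convex polytopes}
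\label{sec:convex}
The Tomotope is not a convex polytope, and one might hope that convexity excludes the second alternative of Corollary~\ref{coro:main}. We show that this fails in dimension 4, the smallest dimension that Theorem~\ref{thm:known} allows. We do not know of an earlier convex example.

Let $\cQ$ be the convex 3-polytope with vertices $1,\ldots,5,a,b$ and faces
\[
12345,\quad a12,\quad a23,\quad a34,\quad a4b,\quad b45,\quad b51,\quad b1a.
\]
It exists by Steinitz's theorem. It has 13 edges, the vertex $a$ has valency 5, and every other vertex has valency 3 or 4.

\begin{thm}
\label{thm:convex}
If $\cP$ is the pyramid over $\cQ$, then $\Mon(\cP)$ is not a string C-group. Thus this convex $4$-polytope has infinitely many finite minimal regular covers.
\end{thm}

\begin{proof}
We first examine $G=\Mon(\cQ)=\la s_0,s_1,s_2\ra$. The subgroup $G^+=\la s_0s_1,s_1s_2\ra$ has index 2, and has two orbits of 26 flags. On each orbit,
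\[
\delta=(s_1s_2)^{12}\qquad\mbox{and}\qquad\delta'=(s_0s_1)^{12}
\]
act as 5-cycles. A 5-cycle preserves no partition into blocks of size 2. Each of $s_0s_1$ and $s_1s_2$ has a cycle of odd length, so neither can interchange two blocks of size 13. Hence $G^+$ is primitive on each orbit, and by Jordan's theorem~\cite[Theorem 13.9]{Wie} it induces $\Alt(26)$ or $\Sym(26)$ there. Every solvable quotient of $G$ is therefore a 2-group. So $\delta$ and $\delta'$ lie in all terms of the derived series of $G$.
\smallskip

A flag of $\cP$ is a pair $(j,\Phi)$, where $\Phi$ is a flag of $\cQ$ and the {\em level} $j\in\{0,\ldots,4\}$ is the rank of the smallest face of the flag that contains the apex. The generators of $\Mon(\cP)$ act as follows:
\[
(j,\Phi)\rho_i=
\begin{cases}
(j,\Phi s_{i-1}) & \mbox{if } j<i,\\
(i+1,\Phi) & \mbox{if } j=i,\\
(i,\Phi) & \mbox{if } j=i+1,\\
(j,\Phi s_i) & \mbox{if } j>i+1.
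\end{cases}
\]

The group $\la\rho_0,\rho_1,\rho_2\ra$ induces $G$ on level 4. On the other levels it acts through the solvable group $\la s_0,s_1\ra\wr\Sym(4)$. A sufficiently deep term of its derived series thus contains the permutation $g$ that acts as $\delta$ on level 4 and fixes all other flags. Similarly, $\la\rho_1,\rho_2,\rho_3\ra$ induces $G$ on level 0, and acts on the other levels through $\la s_1,s_2\ra\wr\Sym(4)$. So it contains the permutation $g'$ that acts as $\delta'$ on level 0 and fixes all other flags.

The element $(\rho_1\rho_2)^3$ fixes all flags of levels 1, 2 and 3, whence $(\rho_1\rho_2)^{12}=gg'$. Consequently
\[
g\in\la\rho_0,\rho_1,\rho_2\ra\cap\la\rho_1,\rho_2,\rho_3\ra.
\]
Now $g$ has order 5, and it does not belong to $\la gg'\ra$, the only subgroup of order 5 in the dihedral group $\la\rho_1,\rho_2\ra$. Thus~(\ref{eq:IP}) fails, and Corollary~\ref{coro:main} gives the last assertion.
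\end{proof}

%%%%%
\section{Concluding remarks}
Corollary~\ref{coro:main} shows that uniqueness of the minimal regular cover of a finite polytope can be decided by testing~(\ref{eq:IP}) in a single finite permutation group. A combinatorial description of the polytopes that pass this test is asked for in~\cite[Problem 4]{CP}, and we have not found one. By Theorem~\ref{thm:convex}, convexity is not enough.

Cunningham and Pellicer also ask for a determination of all minimal C-covers of a given string group~\cite[Problem 6]{CP}. Theorem~\ref{thm:infinite} shows that, outside the trivial case, the answer cannot be a countable list. For finite $\Gamma$ one may still ask which simple groups $S$ make $\Gamma\times S$ a C-cover of $\Gamma$. Our form~(\ref{eq:form}) always has plus type, and we do not know whether every simple classical group of sufficiently large dimension occurs.

Finally, the proof of Theorem~\ref{thm:faces} raises the rank by two, the first step serving only to supply the involution $\zeta$. Is every finite regular polytope that satisfies the two conditions of that theorem already a facet of a regular polytope with a finite simple group?

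%%%%%%%%%%%%%%
\end{document}
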